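\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_K}

\title[Monogenic partial $3$-torsion fields]{A short proof of monogenicity for a family of partial $3$-torsion fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gassert, Smith and Stange proved that a root $\theta$ of $T^4-6T^2-\alpha T-3$ generates a power integral basis when $\alpha\pm8$ are squarefree, and characterized the associated elliptic curves by their reduction types. We give a short proof. A product of the numbers $\theta$, $\theta-1$, $\theta+1$ multiplies the ring of integers into $\ZZ[\theta]$, and taking norms lets us cancel its factors one at a time. We also show by example that two of the conditions in their theorem must be read on Tate's normal form of the curve.
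\end{abstract}

\maketitle

\section{Introduction}

This note gives new proofs of two theorems of Gassert, Smith and Stange \cite{GSS}. The first concerns a family of quartic fields.

\begin{theorem}\label{thm:field}
Let $\alpha$ be an integer with $\alpha-8$ and $\alpha+8$ squarefree. Then
\[
F(T)=T^4-6T^2-\alpha T-3
\]
is irreducible. If $\theta$ is a root, then $\QQ(\theta)$ has ring of integers $\ZZ[\theta]$ and discriminant $-27(\alpha-8)^2(\alpha+8)^2$.
\end{theorem}

The second, their main theorem, ties these fields to elliptic curves. An elliptic curve over $\QQ$ with a rational point of order $4$ has a Tate normal form
\begin{equation}\label{eq:tate}
y^2+axy+\beta a^2y=x^3+\beta ax^2,\qquad a=\alpha+8\beta,
\end{equation}
with $\alpha,\beta$ coprime integers and $\beta>0$. Its discriminant and $j$-invariant are
\begin{equation}\label{eq:inv}
\Delta=a^6D,\qquad j=\frac{(\alpha^2-48\beta^2)^3}{D},\qquad\text{where } D=\beta^4(\alpha-8\beta)(\alpha+8\beta).
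\end{equation}

\begin{theorem}\label{thm:main}
Let $E/\QQ$ be an elliptic curve having a twist $E'$ with a rational point of order $4$, and write $E'$ in the form \eqref{eq:tate}. These conditions are equivalent:
\begin{enumerate}
\item at each prime dividing $\Delta$, the reduction type of $E'$ is $I_1$ or $I_1^*$;
\item the denominator $D$ of $j$ is squarefree or $4$ times a squarefree integer;
\item $j=\dfrac{(\alpha_0^2-48)^3}{(\alpha_0-8)(\alpha_0+8)}$ for some $\alpha_0\in\ZZ$ with $\alpha_0\pm8$ squarefree.
\end{enumerate}
Suppose that they hold, and let $K_3$ be the field generated by the $x$-coordinate of a point of order $3$ on $E$. Then $\beta=1$ and $\alpha=\pm\alpha_0$, the ring of integers of $K_3$ is generated by a root of $T^4-6T^2-\alpha_0T-3$, and the discriminant of $K_3$ is $-27(\alpha_0-8)^2(\alpha_0+8)^2$.
\end{theorem}

In \cite[Theorem 1.2]{GSS}, conditions (1) and (2) are worded without reference to an equation. We have specified which primes and which denominator are meant, because the statement is false if (1) is imposed only at the primes of bad reduction, or if the fraction in (2) is put in lowest terms. Section \ref{sec:related} gives counterexamples and proves the implications that survive under that reading.

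The fields $\QQ(\theta)$ were studied earlier by Fleckinger and V\'erant \cite{FV}, who found integral bases for them. The proof in \cite{GSS} takes irreducibility from that paper. It then combines the theorem of the index of Gu\`ardia, Montes and Nart \cite{GMN}, a full run of Tate's algorithm on \eqref{eq:tate}, recurrences for division polynomials, and Stange's formulae for their valuations \cite{Stange}. Since then, Smith \cite{Smith} has treated two other quartic families by Newton polygons, and K\"onig \cite{Konig} has given a sufficient criterion for members of a family to be monogenic. Barrios and Roy \cite{BR} have tabulated the local data of curves with rational torsion, again by a full run of Tate's algorithm.

One could replace the Newton polygons by Dedekind's criterion, by Uchida's \cite{Uchida}, or by the critical point criteria that K\"onig, Smith and Wolske \cite{KSW} derive from Uchida's. All of these examine the repeated factors of $F$ modulo each prime. Our proof of Theorem \ref{thm:field} needs no such criterion, and uses no prime ideals or localization. It rests on the identity
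\begin{equation}\label{eq:key}
TF'(T)-F(T)=3(T-1)^2(T+1)^2
\end{equation}
and on the fact that $F(0)$, $F(1)$ and $F(-1)$ are squarefree. It is closest in spirit to \cite{KSW}, since \eqref{eq:key} says that $\pm1$ are the critical points of $F(T)/T$. For Theorem \ref{thm:main} we do not classify the reduction types in the family. We need only the textbook descriptions of the two types that are named, and the bound on torsion in a formal group.

\section{Clearing and cancelling denominators}\label{sec:cancel}

In this section $\theta$ is any algebraic integer, $F$ is its minimal polynomial, $n=\deg F$, and $K=\QQ(\theta)$. The first lemma is classical and goes back to a formula of Euler.

\begin{lemma}\label{lem:euler}
We have $F'(\theta)\OK\subseteq\ZZ[\theta]$.
\end{lemma}

\begin{proof}
For $\xi\in\OK$, form the polynomial $\sum_\sigma\sigma(\xi)F(T)/(T-\sigma(\theta))$, summing over the complex embeddings of $K$. Its coefficients are traces of algebraic integers, so they lie in $\ZZ$. Its value at $\theta$ is $\xi F'(\theta)$.
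\end{proof}

The second adapts the familiar norm argument for Eisenstein polynomials; compare \cite[\S2]{Conrad}. It is an elementary case of the principle that a domain $R$ is integrally closed in $R[1/\pi]$ when $R/\pi R$ is reduced.

\begin{lemma}\label{lem:cancel}
Let $t\in\ZZ$ with $F(t)$ squarefree. If $\xi\in\OK$ and $(\theta-t)\xi\in\ZZ[\theta]$, then $\xi\in\ZZ[\theta]$.
\end{lemma}

\begin{proof}
Since $\ZZ[\theta]=\ZZ+(\theta-t)\ZZ[\theta]$, we may subtract an element of $\ZZ[\theta]$ from $\xi$ and assume that $(\theta-t)\xi=c\in\ZZ$. Taking norms gives $F(t)\mid c^n$, and hence $F(t)\mid c$. So $\xi$ is an integer multiple of
\[
\frac{F(t)}{\theta-t}=-\frac{F(\theta)-F(t)}{\theta-t}\in\ZZ[\theta].\qedhere
\]
\end{proof}

\section{Curves with a point of order $4$}

We use the standard quantities $a_i$, $b_i$, $c_4$ of a Weierstrass equation \cite[III.1]{AEC}.

\subsection{The normal form and its $3$-division polynomial}

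To obtain \eqref{eq:tate}, move the point $P$ of order $4$ to the origin and make its tangent horizontal. The equation becomes $y^2+a_1xy+a_3y=x^3+a_2x^2$ with $a_2a_3\ne0$. The point $-2P=(-a_2,0)$ has order $2$, so $a_3=a_1a_2$. Now write $a_1^2/a_2=8+\alpha/\beta$ and rescale so that $a_1=a$.

The substitution in the next proof is the passage to the Fueter coordinate used in \cite{GSS}.

\begin{lemma}\label{lem:K3}
Let $E$ be a twist of \eqref{eq:tate}, with $\beta=1$ and $\alpha\neq0$. Then $K_3=\QQ(\theta)$ for a root $\theta$ of $F(T)=T^4-6T^2-\alpha T-3$.
\end{lemma}

\begin{proof}
Neither $j=(\alpha^2-48)^3/D$ nor $j-1728=\alpha^2(\alpha^2-72)^2/D$ is zero. So the twist is at most quadratic, and it changes $x$-coordinates by an affine map over $\QQ$. We may therefore compute $K_3$ on \eqref{eq:tate}, whose $3$-division polynomial is
\[
3x^4+b_2x^3+3b_4x^2+3b_6x+b_8=x^3(3x+4a)+a^2(x+a)^3.
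\]
This does not vanish at $x=-a$, and putting $x=a/T-a$ turns it into
\[
-(a/T)^4\bigl((T-1)^3(T+3)-aT\bigr)=-(a/T)^4F(T).\qedhere
\]
\end{proof}

\subsection{The types $I_1$ and $I_1^*$}

We quote three standard facts about an arbitrary elliptic curve over $\QQ_p$, writing $v=v_p$. The first two are Steps 2 and 7 of Tate's algorithm \cite[IV.9.4]{ATAEC}. The third is \cite[IV.6.1 and VII.2.2]{AEC}.

\begin{itemize}
\item[(A)] The type is $I_1$ if and only if the minimal discriminant has valuation $1$. In that case the reduction is multiplicative, $v(j)=-1$, and every $\QQ_p$-point of a minimal equation has nonsingular reduction.
\item[(B)] The type is $I_1^*$ if and only if the curve has an equation with
\[
v(a_1)\ge1,\quad v(a_2)=1,\quad v(a_3)\ge2,\quad v(a_4)\ge3,\quad v(a_6)\ge4,\quad v(b_6)=4.
\]
\item[(C)] For $p=2$, the kernel of reduction has no $\QQ_2$-point of order $4$.
\end{itemize}

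\begin{lemma}\label{lem:star}
Suppose the type is $I_1^*$. If $p$ is odd, then $v(j)=-1$. If $p=2$, then $v(j)\ge4$, and $v(\Delta)\equiv8\pmod{12}$ for every Weierstrass equation of the curve.
\end{lemma}

\begin{proof}
The equation in (B) has $v(b_4)\ge3$. It also has $v(b_8)=5$, because $b_8=a_2b_6+a_1^2a_6-a_1a_3a_4-a_4^2$. Recall that
\[
\Delta=-b_2^2b_8-8b_4^3-27b_6^2+9b_2b_4b_6,\qquad c_4=b_2^2-24b_4,\qquad j=c_4^3/\Delta.
\]
If $p$ is odd, then $v(b_2)=1$, so $v(\Delta)=7$ and $v(c_4)=2$. If $p=2$, then $v(b_2)\ge2$, so $v(\Delta)=8$ and $v(c_4)\ge4$. A change of equation multiplies $\Delta$ by a twelfth power.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
We first check that $F$ is irreducible for every integer $\alpha\ne\pm8$. It has no rational root, since $F(\pm1)=-(8\pm\alpha)$ and $F(\pm3)=3(8\mp\alpha)$. If $F=(T^2+bT+c)(T^2-bT+d)$ over $\ZZ$, then $cd=-3$ and $b^2=6+c+d=6\pm2$. This forces $b=\pm2$ and $\alpha=b(c-d)=\pm8$.

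Let $K=\QQ(\theta)$. By \eqref{eq:key},
\begin{equation}\label{eq:diff}
\theta F'(\theta)=3(\theta-1)^2(\theta+1)^2.
\end{equation}
Choose $t\in\{0,1,-1\}$ with $t\equiv\alpha\pmod3$. Then $F\equiv T(T-t)^3\pmod 3$, so $3$ divides $\theta(\theta-t)^3$ in $\ZZ[\theta]$. Hence \eqref{eq:diff} and Lemma \ref{lem:euler} give
\[
\theta(\theta-t)^3(\theta-1)^2(\theta+1)^2\,\OK\subseteq\ZZ[\theta].
\]
The values $F(0)=-3$, $F(1)=-(\alpha+8)$ and $F(-1)=\alpha-8$ are squarefree. So Lemma \ref{lem:cancel} removes the linear factors one by one, leaving $\OK\subseteq\ZZ[\theta]$.

The discriminant is the norm of $F'(\theta)$. By \eqref{eq:diff} it equals
\[
3^4F(1)^2F(-1)^2/F(0)=-27(\alpha-8)^2(\alpha+8)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that each of the three conditions is equivalent to
\begin{equation}\label{eq:star}
\beta=1\quad\text{and}\quad\alpha\pm8\text{ are squarefree}.\tag{$*$}
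\end{equation}

{\bf Condition (2).} This condition says that $D$ is divisible neither by $16$ nor by the square of an odd prime. That forces $\beta=1$ and $4\nmid\alpha$, and \eqref{eq:star} follows. The converse holds because $\alpha-8$ and $\alpha+8$ have no odd prime factor in common.

{\bf Condition (3).} Clearly \eqref{eq:star} implies (3). Assume (3), and put $u=(\alpha/\beta)^2-64$ and $u_0=\alpha_0^2-64$, so that
\[
(u+16)^3/u=(u_0+16)^3/u_0\neq0.
\]
With $\lambda=(u+16)/(u_0+16)\in\QQ$ we get $u=\lambda^3u_0$. Eliminating $u$ gives
\[
(\lambda-1)(u_0\lambda^2+u_0\lambda-16)=0.
\]
The quadratic factor has discriminant $u_0\alpha_0^2$. This is not a square, since $\alpha_0\ne0$ and $u_0$ is a product of two distinct squarefree integers. Thus $\lambda=1$, so $\beta=1$ and $\alpha=\pm\alpha_0$, and \eqref{eq:star} holds.

{\bf Condition (1).} Assume \eqref{eq:star}, and let $p$ divide $\Delta=a^7(\alpha-8)$. If $p\mid a$, then $(a_1,a_2,a_3,a_4,a_6)=(a,a,a^2,0,0)$ satisfies (B), and the type is $I_1^*$. Otherwise $v_p(\Delta)=1$, and the type is $I_1$.

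Conversely, assume (1). By (A) and Lemma \ref{lem:star}, $v_p(j)\ge-1$ for all $p$. A prime factor of $D$ that is odd or divides $\beta$ cannot divide $\alpha^2-48\beta^2$, so it satisfies $v_p(D)=-v_p(j)\le1$. Therefore
\begin{equation}\label{eq:odd}
\beta=1,\qquad\text{and}\qquad v_p(D)=-v_p(j)=1\ \text{ for all odd }p\mid D.
\end{equation}
It remains to exclude $4\mid\alpha$. In that case $16\mid D$, so the type at $2$ is $I_1$ or $I_1^*$.

Suppose it is $I_1$. By (A), reduction maps $E'(\QQ_2)$ to the group of nonsingular $\mathbb F_2$-points of a nodal cubic, which has order $1$ or $3$. The point of order $4$ then lies in the kernel, contrary to (C).

Suppose it is $I_1^*$. As $\Delta=a^6D$, Lemma \ref{lem:star} gives $v_2(D)\equiv2\pmod6$, so $v_2(D)\ge8$. As $j=(D+16)^3/D$, the same lemma gives $12-v_2(D)=v_2(j)\ge4$. Hence $v_2(D)=8$, and $(\alpha/8)^2=1+D/64$ is an integer congruent to $5$ modulo $8$. This is impossible, so \eqref{eq:star} holds.

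{\bf The field $K_3$.} Under \eqref{eq:star} we have $\alpha\ne0$, so Lemma \ref{lem:K3} gives $K_3=\QQ(\theta)$ and Theorem \ref{thm:field} applies. If $\alpha_0=-\alpha$, take $-\theta$ as the generator.
\end{proof}

\section{A related family}\label{sec:related}

The proofs are now complete. This section explains the wording of Theorem \ref{thm:main} by examining the following variants of its first two conditions:
\begin{itemize}
\item[$(1')$] at each prime of bad reduction, $E'$ has type $I_1$ or $I_1^*$;
\item[$(2')$] in lowest terms, the denominator of $j$ is squarefree or $4$ times a squarefree integer.
\end{itemize}
Theorem \ref{thm:main} gives $(3)\Rightarrow(1')$, while (A) and Lemma \ref{lem:star} give $(1')\Rightarrow(2')$. We show that neither implication reverses, and that $(1')$ makes $K_3$ monogenic whereas $(2')$ does not.

Take $\beta=1$ and $\alpha=256m-8$, where $m$ is a nonzero integer, and put $d=m(16m-1)$. Then $D=2^{12}d$ and $j=(256d+1)^3/d$. In $K=K_3=\QQ(\theta)$, the element $\eta=(\theta-1)/4$ satisfies
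\begin{equation}\label{eq:eta}
\eta^3(\eta+1)=m(4\eta+1).
\end{equation}
So $\eta$ is integral, with discriminant $-27D^2/4^{12}=-27d^2$. Up to signs, \eqref{eq:eta} is the case $s=0$ of the second family found experimentally in \cite[\S8]{GSS}.

\begin{lemma}\label{lem:eta}
If no square of an odd prime divides $d$, then $[\OK:\ZZ[\eta]]$ is a power of $2$ that divides $d$.
\end{lemma}

\begin{proof}
The numbers $\alpha\pm8$ are squarefree in $\ZZ[\frac12]$. Section \ref{sec:cancel} and the cancellation argument for Theorem \ref{thm:field} apply unchanged over this ring, and give $\OK[\frac12]=\ZZ[\frac12,\theta]=\ZZ[\frac12,\eta]$. So the index is a power of $2$, and its square divides $27d^2$.
\end{proof}

\begin{proposition}\label{prop:weak}
If $(1')$ holds, then $K_3$ is monogenic.
\end{proposition}

\begin{proof}
We still have $v_p(j)\ge-1$ for all $p$, and hence \eqref{eq:odd}. So (1) holds, and we are done, unless $D$ is even and $E'$ has good reduction at $2$. In that case $12\mid v_2(\Delta)$, so $6\mid v_2(D)$, and $v_2(j)=12-v_2(D)$ is $6$ or $0$. On a minimal equation, $v_2(j)=3v_2(c_4)$ and $c_4\equiv a_1^4\pmod 8$, so $v_2(j)\ne6$. Thus $v_2(D)=12$. Since $\alpha\pm8$ differ by $16$, their valuations are $4$ and $8$ in some order. After changing the signs of $\alpha$ and $\theta$ if necessary, $\alpha=256m-8$ with $m$ odd. Lemma \ref{lem:eta} now gives $\OK=\ZZ[\eta]$.
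\end{proof}

\begin{example}
Let $m=1$, so $\alpha=248$. Substituting $(2^{10}x,\,2^{15}y+2^{14}x)$ for $(x,y)$ turns \eqref{eq:tate} into
\[
y^2+9xy+2y=x^3-4x^2-x,
\]
which has discriminant $15$. So $(1')$ and $(2')$ hold. But $\alpha+8=256$, so \eqref{eq:star} and (3) fail. Moreover $\OK\neq\ZZ[\theta]$, since $\eta$ is integral.
\end{example}

\begin{example}
Let $m=-4$, so $d=260=4\cdot5\cdot13$ and $(2')$ holds. We claim that $K_3$ is not monogenic; in particular, $(1')$ fails. By \eqref{eq:eta}, the square of $\eta^2(\eta+1)/2$ is $-\eta(\eta+1)(4\eta+1)$, which is integral. So by Lemma \ref{lem:eta} the index $i=[\OK:\ZZ[\eta]]$ is $2$ or $4$.

Suppose $\OK=\ZZ[\xi]$, and let $\xi_1,\dots,\xi_4$ be the conjugates of $\xi$. The resolvent cubic of $F$ is $(Y+2)^3-D$. Hence $\xi_1\xi_2+\xi_3\xi_4=r+x\gamma+y\gamma^2$, with $\gamma^3=260$ and $r,x,y\in\QQ$. A quartic and its resolvent cubic have the same discriminant, so
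\[
-27\cdot260^2/i^2=-27\cdot260^2(x^3-260y^3)^2,
\]
that is, $x^3-260y^3=\pm1/i$. The two terms on the left have different $13$-adic valuations, so $x$ is a $13$-adic unit and $x^3\equiv\pm1/i\pmod{13}$. But the nonzero cubes modulo $13$ are $\pm1$ and $\pm5$, so $i$ is not one of them. This proves the claim.
\end{example}

\end{document}
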